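\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gO}{\Omega}
\newcommand{\cl}{\overline{\Omega'}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Stabilization by Internal Data: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuchment and Steinhauer used pseudo-differential calculus to show that the interior data of hybrid imaging lead to (semi-)Fredholm linearized problems. We prove the Fredholm properties and stability estimates in all four of their theorems by integration by parts and the Lax--Milgram, Rellich and Plancherel theorems. With one measurement, the unknown can simply be eliminated. With several, the data are, up to compact terms, linear combinations of the second derivatives of a single scalar potential.

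Data are needed only on the region where the coefficients are perturbed. This region can be any open set, except for power densities, where we assume the cone condition and show that the original statement fails without some boundary regularity.
\end{abstract}

\section{Introduction}

\textbf{Hybrid imaging methods} couple a high contrast modality, such as electrical impedance or optical tomography, to a high resolution one. They produce the values, inside the body, of a function of the unknown coefficients and of the solution $u$ of an elliptic equation. Examples are $e^\sigma|\nabla u|^p$, where $e^\sigma$ is the conductivity, and the absorbed energy in Quantitative Photo-Acoustic Tomography (QPAT).

Kuchment and Steinhauer \cite{KS} explained why such data make reconstruction stable. Their main result, spread over Theorems 3.2, 3.6, 3.8 and 4.1 of \cite{KS}, says that the linearized forward maps are (semi-)Fredholm. The proof uses parametrices, microlocal partitions of unity and Douglis--Nirenberg systems. Bal \cite{Bal} later treated $p=2$ by Solonnikov's theory of overdetermined elliptic boundary value problems. For $0<p<1$, Montalto and Stefanov \cite{MS} proved injectivity and an estimate by the $H^1(\gO)$ norm of the data, combining a factorization, $H^2$ regularity and a transport estimate. In QPAT, Sun, Yang and Yang \cite{SYY} removed the kernel for complex geometrical optics illuminations, taking the semi-Fredholm property from \cite{KS}.

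Our goal is a proof that needs none of this machinery. Two earlier ideas serve as starting points. One is the elimination of the unknown perturbation $\rho$, as in \cite{Bal,MS}. Done in the weak formulation, it settles the single measurement case at once. The other is the approximation $v\approx-\nabla u\cdot\nabla\Delta^{-1}\rho$ for the perturbation of $u$, which Kuchment and Kunyansky \cite[Section 2.2]{KK} used in a planar reconstruction algorithm. We turn it into an estimate, after which stability amounts to bounding a Hessian by some of its entries.

In \cite{KS} the perturbations and the data live on the same subregion $\gO'$, whose regularity is not specified (the sequel \cite{KS2} takes it smooth). We allow any open $\gO'$, except for $p=2$. In that case the assertion is false for general $\gO'$ (Lemma \ref{L:example}), and we prove it under the cone condition, hence for all Lipschitz regions.

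The article is arranged as follows. Section \ref{S:prelim} sets up the linearization and states the lemmas. Section \ref{S:cond} deals with conductivity problems and Section \ref{S:qpat} with QPAT. Every lemma is proved in Section \ref{S:lemmas}, and Section \ref{S:remarks} collects some comments. Theorems \ref{T:small}, \ref{T:large}, \ref{T:general} and \ref{T:qpat} correspond, in this order, to the four theorems of \cite{KS}.

\section{Preliminaries}\label{S:prelim}

Let $\gO\subset\R^n$ be a smooth bounded region and let $\gO'\Subset\gO$ be open. Functions are real; complex perturbations can be split into real and imaginary parts. We write $\norm{\cdot}$ for the norm of $L^2(\gO')$ and $\norm{\cdot}_s$ for that of $H^s(\R^n)$. Constants $C$ do not depend on the perturbations, and
\[
f=O(t)\quad\text{means}\quad\norm{f}\le Ct .
\]

Fix bounded backgrounds $\sigma_0,\gamma_0\in C^\infty(\gO)$. Put $a=e^{\sigma_0}$, and put $c=0$ in Section \ref{S:cond} and $c=e^{\gamma_0}$ in Section \ref{S:qpat}. By the Lax--Milgram theorem,
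\[
L=-\nabla\cdot a\nabla+c
\]
is an isomorphism from $H^1_0(\gO)$ to $H^{-1}(\gO)$. The letter $u$, with or without indices, denotes an $H^1(\gO)$ solution of $Lu=0$ with prescribed Dirichlet data. It is smooth inside $\gO$.

Perturb $\sigma_0$ and $\gamma_0$ in directions $\rho,\nu\in L^2(\gO')$, extended by zero ($\nu=0$ in Section \ref{S:cond}). The first variation $v$ of $u$ is defined by
\begin{equation}\label{E:v}
Lv=\nabla\cdot(a\rho\nabla u)-c\nu u,\qquad v\in H^1_0(\gO),
\end{equation}
and thus
\begin{equation}\label{E:energy}
\norm{v}_{H^1(\gO)}\le C(\norm{\rho}+\norm{\nu}).
\end{equation}
The first lemma serves only to identify the operators $dF$ below as derivatives.

\begin{lem}\label{L:diff}
Let $\Phi(\sigma,\gamma,u,\nabla u)$ be a Borel function that is $C^2$ near the values taken by the background on a compact set $Z\subset\gO$. Suppose that it grows at most quadratically in $(u,\nabla u)$, uniformly for bounded $\sigma,\gamma$. Then the induced map from coefficients in $L^\infty(\gO)$ to data in $L^1(Z)$ is Fr\'echet differentiable at the background, with derivative given by the chain rule and \eqref{E:v}.
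\end{lem}

We associate with $\rho$ a potential $\phi\in H^2(\R^n)$ and its Hessian matrix $M$:
\begin{equation}\label{E:phi}
\Delta\phi-\phi=\rho,\qquad M=(\partial_i\partial_j\phi).
\end{equation}
Thus $\rho=\tr M-\phi$. Plancherel's theorem gives $\norm{\phi}_2=\norm{\rho}$ and $\norm{\phi}_1=\norm{\rho}_{-1}$. The same matrix $M$ describes the variations of all solutions $u$:

\begin{lem}\label{L:hess}
Both $v$ and $\nabla v+M\nabla u$ are $O(\norm{\rho}_{-1}+\norm{\nu})$.
\end{lem}

The embedding $L^2(\gO')\to H^{-1}(\R^n)$ is compact, since its adjoint is compact by Rellich's theorem. So is $H^1_0(\gO')\to L^2(\gO')$. The error terms will therefore be removed by Peetre's lemma \cite{Peetre}:

\begin{lem}\label{L:peetre}
Let $T:X\to Y$ be a bounded and $J:X\to X'$ a compact operator between Hilbert spaces, with $\norm{x}_X\le C(\norm{Tx}_Y+\norm{Jx}_{X'})$. Then $K=\ker T$ is finite dimensional, the range of $T$ is closed, and
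\begin{equation}\label{E:stab}
C^{-1}\norm{x}_{X/K}\le\norm{Tx}_Y\le C\norm{x}_{X/K}.
\end{equation}
\end{lem}

The last lemma, a form of the Lions--Ne\v{c}as inequality \cite{Necas}, is needed only for $p=2$. Recall that $\gO'$ satisfies the \emph{cone condition} if each of its points is the vertex of a congruent copy, contained in $\gO'$, of one fixed finite circular cone.

\begin{lem}\label{L:necas}
Let $\gO'$ satisfy the cone condition. If $\rho\in L^2(\gO')$, $g\in H^{-1}(\R^n)^n$ and $\nabla\rho=g$ in $\gO'$, then $\norm{\rho}\le C(\norm{g}_{-1}+\norm{\rho}_{-1})$.
\end{lem}

\section{Stability in Conductivity Problems with Internal Data}\label{S:cond}

As in \cite{KS}, background gradients are assumed not to vanish in this section. We need this on $\cl$ only. The linearization of $F=e^\sigma|\nabla u|^p$ is
\begin{equation}\label{E:dF}
dF(\rho)=a|\nabla u|^p\,T_p\rho,\qquad\text{where}\quad T_m\rho:=\rho+m\,\frac{\nabla u\cdot\nabla v}{|\nabla u|^2}.
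\end{equation}
By \eqref{E:energy}, $T_m$ is bounded on $L^2(\gO')$ for every bounded function $m$.

\subsection{The $p<1$ case}

\begin{thm}\label{T:small}
Let $p<1$. Then
\begin{enumerate}
\item $dF$ is an isomorphism of $L^2(\gO')$. In particular, it is Fredholm and satisfies \eqref{E:stab} with $K=0$;
\item if $\chi\in C_0^\infty(\gO)$ is supported where $\nabla u\ne0$, then $\chi\,dF\chi$ is a pseudo-differential operator of order zero, elliptic where $\chi\neq0$.
\end{enumerate}
\end{thm}

\begin{rek}
Claim (ii) is a statement about symbols, and we check it as in \cite{KS}. It is included to cover the whole original theorem. No Fredholm property or estimate in this text depends on it.
\end{rek}

\begin{proof}
(i) We show that $T_m$ is invertible for every continuous function $m<1$ on $\cl$. Put $e=\nabla u/|\nabla u|$ and let $g\in L^2(\gO')$. Solving $T_m\rho=g$ means finding a pair $(\rho,v)$ that satisfies \eqref{E:v} and
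\begin{equation}\label{E:elim}
\rho=g-m\,(e\cdot\nabla v)/|\nabla u|\quad\text{on }\gO'.
\end{equation}
Given \eqref{E:elim}, equation \eqref{E:v} says that for all $\psi\in H^1_0(\gO)$
\[
\int_\gO a\nabla v\cdot\nabla\psi-\int_{\gO'}am\,(e\cdot\nabla v)(e\cdot\nabla\psi)=-\int_{\gO'}ag\,\nabla u\cdot\nabla\psi .
\]
The form on the left is coercive, since $\max m<1$. Hence there is exactly one solution $v\in H^1_0(\gO)$, and $\norm{v}_{H^1(\gO)}\le C\norm{g}$. Now \eqref{E:elim} gives exactly one $\rho$, and $\norm{\rho}\le C\norm{g}$.

(ii) Between cutoffs from $C_0^\infty(\gO)$, the operator $L^{-1}$ is pseudo-differential of order $-2$ with principal symbol $(a|\xi|^2)^{-1}$. This is the standard interior parametrix construction \cite[Ch.~7]{Taylor}. By \eqref{E:v}, for smooth $m$ the operator $\chi T_m\chi$ has order zero and principal symbol
\begin{equation}\label{E:symbol}
\chi^2\bigl(1-m\,(e\cdot\xi)^2/|\xi|^2\bigr),
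\end{equation}
which is positive where $\chi\ne0$ and $m<1$.
\end{proof}

\subsection{The $1\le p\le2$ case}

Take two solutions whose gradients are linearly independent at each point of $\cl$, and put
\[
e_i=\nabla u_i/|\nabla u_i|,\qquad g_{ij}=\nabla u_i\cdot\nabla u_j .
\]
The data are $F_{ij}=e^\sigma|\nabla u_i\cdot\nabla u_j|^{p/2}$, with linearizations
\begin{equation}\label{E:dFij}
dF_{ij}(\rho)=\kappa_{ij}\Bigl(\rho\,g_{ij}+\frac p2\,(\nabla u_i\cdot\nabla v_j+\nabla u_j\cdot\nabla v_i)\Bigr),\qquad\kappa_{ij}=\frac{a|g_{ij}|^{p/2}}{g_{ij}}.
\end{equation}
The zeros of $g_{12}$ call for a convention (compare \cite[Lemma 3.4]{KS}). We set
\[
F=(F_{11},F_{22},\zeta F_{12}),
\]
where $\zeta$ is chosen as follows.
\begin{itemize}
\item For $p=2$, take $\zeta\equiv1$ and drop the absolute value in $F_{12}$, so that $\kappa_{12}=a$. This affects only the sign of $dF_{12}$ at each point.
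\item For $p<2$, take any smooth $\zeta$ with values in $[0,1]$ such that $g_{12}\ne0$ on $\cl\cap\operatorname{supp}\zeta$, and $\zeta=1$ at those points of $\cl$ where $|e_1\cdot e_2|\ge 2/p-1$.
\end{itemize}

\begin{thm}\label{T:large}
Let $1\le p\le2$. If $p=2$, let $\gO'$ satisfy the cone condition. Then
\[
dF:L^2(\gO')\to L^2(\gO')^3
\]
is semi-Fredholm with a finite dimensional kernel $K$, and \eqref{E:stab} holds.
\end{thm}

\begin{rek}
A suitable $\zeta$ exists for $p<2$ because $2/p-1>0$. One can take $\zeta\equiv1$ if $g_{12}$ has no zeros in $\cl$. For $p=1$ one can take $\zeta\equiv0$, so that $F_{12}$ is not needed.
\end{rek}

\begin{proof}
Put $N=\norm{dF(\rho)}+\norm{\rho}_{-1}$ and $\delta=(N\norm{\rho})^{1/2}$. Since $dF$ is bounded, $N\le C\norm{\rho}$, and so $N\le C\delta$. It suffices to show that $\rho=O(\delta)$, for then $\norm{\rho}\le CN$ and Lemma \ref{L:peetre} applies.

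\emph{Step 1: combining the data.} Let $S=\rho I-pM$. By Lemma \ref{L:hess},
\begin{equation}\label{E:S}
\rho\,g_{ij}+\frac p2\,(\nabla u_i\cdot\nabla v_j+\nabla u_j\cdot\nabla v_i)=\nabla u_i\cdot S\nabla u_j+O(\norm{\rho}_{-1}).
\end{equation}
So $e_1\cdot Se_1$, $e_2\cdot Se_2$ and $\zeta\,e_1\cdot Se_2$ are $O(N)$. Let $\Pi(x)$ be the orthogonal projection onto the span of $e_1,e_2$. As $S$ is symmetric, it follows that $\zeta\,\Pi S\Pi=O(N)$. Define
\[
B=\zeta\Pi+(1-\zeta)(e_1e_1^T+e_2e_2^T),\qquad A=2I-pB .
\]
Since $\tr B=2$ and $\tr M=\rho+\phi$,
\begin{equation}\label{E:trace}
\tr(AM)=\tr(BS)+2\phi=O(N).
\end{equation}
The matrix $B$ has eigenvalues $1\pm(1-\zeta)\,e_1\cdot e_2$ on the vectors $e_1\pm e_2$ and vanishes on their orthogonal complement. For $p<2$ these eigenvalues are less than $2/p$ on $\cl$, by the choice of $\zeta$, so $A$ is positive definite near $\cl$. For $p=2$ we have $A=2(I-\Pi)\ge0$. In both cases we multiply $A$ by a cutoff equal to $1$ on $\gO'$, making it smooth, compactly supported and nonnegative on $\R^n$.

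\emph{Step 2: integration by parts.} We use the identity behind the classical $H^2$ estimates of Bernstein and Ladyzhenskaya. For smooth $\phi$, with subscripts on $\phi$ denoting derivatives,
\[
\Delta\phi\,\tr(AM)-\tr(MAM)=\sum_{i,j,k}A_{ij}\bigl(\partial_k(\phi_k\phi_{ij})-\partial_i(\phi_k\phi_{jk})\bigr).
\]
Integrate over $\R^n$ and move the outer derivatives onto $A_{ij}$. The right side then has absolute value at most $C\norm{\phi}_1\norm{\phi}_2$, and by density this bound on the integral of the left side holds for all $\phi\in H^2(\R^n)$. Now $\tr(MAM)\ge0$ everywhere, while $\rho=0$ outside $\gO'$. So \eqref{E:trace} gives
\begin{equation}\label{E:key}
\int_{\gO'}\tr(MAM)\le\int_{\R^n}(\rho+\phi)\tr(AM)+C\norm{\rho}_{-1}\norm{\rho}\le C\delta^2 .
\end{equation}
If $p<2$, then $A$ is positive definite on $\cl$. Hence $M=O(\delta)$ and $\rho=\tr M-\phi=O(\delta)$, as required.

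\emph{Step 3: the endpoint $p=2$.} Here \eqref{E:key} says that $(I-\Pi)M=O(\delta)$, and the same holds for the transpose $M(I-\Pi)$. Therefore
\[
E:=2M-\rho\Pi=2(I-\Pi)M+2\Pi M(I-\Pi)-\Pi S\Pi=O(\delta).
\]
Take the divergence of each row. Since $\dv M=\nabla\Delta\phi=\nabla\rho+\nabla\phi$,
\[
(2I-\Pi)\nabla\rho=\dv E+\rho\dv\Pi-2\nabla\phi\quad\text{in }\gO'.
\]
The matrix $2I-\Pi$ has the smooth inverse $(I+\Pi)/2$. Extend $E|_{\gO'}$ by zero and cut $\Pi$ off outside a neighborhood of $\cl$. We obtain $\nabla\rho=g$ in $\gO'$, where
\[
g=\tfrac12(I+\Pi)(\dv E+\rho\dv\Pi-2\nabla\phi),\qquad\norm{g}_{-1}\le C(\norm{E}+\norm{\rho}_{-1})\le C\delta .
\]
Lemma \ref{L:necas} now gives $\rho=O(\delta)$.
\end{proof}

Some hypothesis on the boundary is unavoidable at the endpoint:

\begin{lem}\label{L:example}
For $p=2$ and every $n\ge2$ there is a connected open $\gO'$ for which the conclusion of Theorem \ref{T:large} fails, with $\gO$ a ball, $\sigma_0=0$, $u_1=x_1$ and $u_2=x_1+x_2$.
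\end{lem}

\subsection{General interior data}

Consider now the data $F(\sigma,u,|\nabla u|)$, where $F(y,z,w)$ is smooth for $w>0$ and grows as in Lemma \ref{L:diff}. Its partial derivatives are evaluated at the background.

\begin{thm}\label{T:general}
Suppose that $F_y\,(F_y-|\nabla u|F_w)>0$ on $\cl$. Then
\begin{enumerate}
\item $dF$ is a Fredholm operator of index zero in $L^2(\gO')$, and \eqref{E:stab} holds;
\item for $\chi$ as in Theorem \ref{T:small} and equal to $1$ near $\cl$, the operator $\chi\,dF\chi$ is elliptic of order zero near $\cl$.
\end{enumerate}
\end{thm}

\begin{rek}
The hypothesis $|F_y|>\norm{\nabla u}_{L^\infty(\gO)}|F_w|$ of \cite[Theorem 3.8]{KS} implies ours.
\end{rek}

\begin{proof}
Near $\cl$ we have $F_y\neq0$ and $m:=|\nabla u|F_w/F_y<1$. The chain rule gives
\[
dF(\rho)=F_y\,T_m\rho+F_z\,v .
\]
The first term is an isomorphism by the proof of Theorem \ref{T:small}. The second is compact by \eqref{E:energy} and Rellich's theorem. This proves (i). The second term has order $-1$, so (ii) follows from \eqref{E:symbol}.
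\end{proof}

\section{Stability in QPAT}\label{S:qpat}

Here $c=e^{\gamma_0}$, and a solution $u$ provides the data $e^\gamma u$. The linearization is $ch$, where
\[
h=v+\nu u .
\]
Let $F$ be the vector of data coming from $n$ pairs of solutions $(u_{k,1},u_{k,2})$.

\begin{thm}\label{T:qpat}
Suppose that the fields $V_k=u_{k,1}\nabla u_{k,2}-u_{k,2}\nabla u_{k,1}$, $k=1,\dots,n$, span $\R^n$ at each point of $\cl$. Let $U$ be open, with $\gO'\subseteq U\Subset\gO$. Then
\[
dF:L^2(\gO')\oplus H^1_0(\gO')\to H^1(U)^{2n}
\]
is semi-Fredholm with zero kernel, and
\[
C^{-1}(\norm{\rho}+\norm{\nu}_1)\le\norm{dF(\rho,\nu)}_{H^1(U)^{2n}}\le C(\norm{\rho}+\norm{\nu}_1).
\]
\end{thm}

\begin{rek}
Theorem 4.1 of \cite{KS} asserts the semi-Fredholm property for $U=\gO'$, and the estimate, modulo the kernel, for an intermediate region $U=\gO''$. The elimination that leads to the fields $V_k$ is due to Bal and Uhlmann \cite{BU}. For injectivity with special illuminations and data on all of $\gO$, see \cite{SYY}.
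\end{rek}

\begin{proof}
The upper bound follows from \eqref{E:energy}. For the lower bound we may take $U=\gO'$. Put
\[
N=\norm{dF(\rho,\nu)}_{H^1(\gO')^{2n}}+\norm{\rho}_{-1}+\norm{\nu}.
\]
Fix a pair and omit its index $k$. In the combination
\[
u_1h_2-u_2h_1=u_1v_2-u_2v_1
\]
the unknown $\nu$ has cancelled. The gradient of the left side is $O(N)$. By Lemma \ref{L:hess}, that of the right side is $-MV+O(N)$. So $MV_k=O(N)$ for every $k$. Hence $M=O(N)$ and $\rho=\tr M-\phi=O(N)$.

By \eqref{E:energy}, the functions $\nu u_j=h_j-v_j$ now have $H^1(\gO')$ norms at most $CN$. Since $V\ne0$, we have $u_1^2+u_2^2>0$ on $\cl$, and so $\norm{\nu}_1\le CN$. Lemma \ref{L:peetre} gives the semi-Fredholm property and \eqref{E:stab}.

It remains to show that the kernel is zero. Suppose that every $h$ vanishes on $\gO'$. Equation \eqref{E:v} reads
\begin{equation}\label{E:h}
\nabla\cdot a(\nabla v+\rho\nabla u)=ch .
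\end{equation}
Test it with $h\in H^1_0(\gO)$. On $\gO'$ we have $\nabla h=0$, and almost everywhere else $\nabla v+\rho\nabla u=\nabla h$. Thus $\int_\gO(a|\nabla h|^2+ch^2)=0$, so $h=0$ and $v=-\nu u$ in all of $\gO$. Put $\tau=\rho-2\nu$. Using $Lu=0$, we rewrite \eqref{E:h} as the distributional identity
\[
a\nabla u\cdot\nabla\tau+u\,(c\tau+L\nu)=0 .
\]
Eliminating the second term within each pair gives $V_k\cdot\nabla\tau=0$. The $V_k$ span $\R^n$ near $\cl$, which contains the support of $\tau$. So $\nabla\tau=0$ in $\R^n$, and $\tau=0$. Then $u_1L\nu=u_2L\nu=0$, whence $L\nu=0$. Therefore $\nu=0$ and $\rho=0$.
\end{proof}

\section{Proofs of the lemmas}\label{S:lemmas}

\subsection{Proof of Lemma \ref{L:diff}}
The operator $L:H^1(\gO)\to H^{-1}(\gO)$ depends analytically on $\sigma,\gamma\in L^\infty(\gO)$ and is invertible on $H^1_0(\gO)$. By the Neumann series, the perturbed solution differs from $u+v$ by at most $C\epsilon^2$ in $H^1(\gO)$, where $\epsilon=\norm{\rho}_{L^\infty}+\norm{\nu}_{L^\infty}$ is small. On $Z$, the first order Taylor remainder of $\Phi$ is at most $C$ times the squared increment of its arguments. This is Taylor's theorem for small increments, and follows from the growth bound for the others. So the remainder has $L^1(Z)$ norm at most $C\epsilon^2$. \qed

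\subsection{Proof of Lemma \ref{L:hess}}
Take $X\in C_0^\infty(\gO)^n$ equal to $\nabla u$ on $\gO'$, and put $q=v+X\cdot\nabla\phi\in H^1_0(\gO)$. By \eqref{E:v} and \eqref{E:phi},
\[
Lq=R\phi-c\nu u,\qquad R\phi:=\nabla\cdot\bigl(aX(\Delta\phi-\phi)\bigr)+L(X\cdot\nabla\phi).
\]
The third order terms $\pm aX\cdot\nabla\Delta\phi$ cancel. So $R$ is a second order differential operator with coefficients in $C_0^\infty(\gO)$, and it maps $H^1(\R^n)$ boundedly into $H^{-1}(\gO)$. Hence
\[
\norm{q}_{H^1(\gO)}\le C(\norm{\phi}_1+\norm{\nu})=C(\norm{\rho}_{-1}+\norm{\nu}).
\]
Finally, $v=q+O(\norm{\phi}_1)$ and $\nabla v+M\nabla u=\nabla q+O(\norm{\phi}_1)$. \qed

\subsection{Proof of Lemma \ref{L:peetre}}
Every bounded sequence with $Tx_k\to0$ has a convergent subsequence: choose one along which $Jx_k$ converges, and apply the hypothesis to differences. So the unit ball of $K$ is compact. Also, no sequence of unit vectors in $K^\perp$ can satisfy $Tx_k\to0$, since a limit point would be a unit vector in $K\cap K^\perp$. This gives \eqref{E:stab}, and with it the closed range. \qed

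\subsection{Proof of Lemma \ref{L:necas}}
We use the classical representation of a function by its gradient on a cone (see, e.g., \cite{Smith}). Since the sphere of directions is compact, there are finitely many closed balls $G\subset\R^n$ such that the open sets
\[
U_G=\{x:\ x-tG\subset\gO'\ \text{for }0\le t\le1\}
\]
cover $\gO'$. Fix $G$ and a smooth $\eta$ supported in $G$ with $\int\eta=1$. Put $\psi^j(y)=y_j\eta(y)$, and write $f_t(y)=t^{-n}f(y/t)$. Then $\partial_t\eta_t=-\sum_j\partial_j(\psi^j_t)$. For $x\in U_G$ and $0<t\le1$, the function $\psi^j_t(x-\cdot)$ is supported in $\gO'$. Hence, for $0<s<1$,
\[
\eta_s*\rho=\eta*\rho+\sum_j\int_s^1\psi^j_t*g_j\,dt\quad\text{on }U_G .
\]
The Fourier multipliers on the right satisfy, uniformly in $s$,
\[
|\hat\eta(\xi)|+\sum_j\int_s^1|\widehat{\psi^j}(t\xi)|\,dt\le C\int_0^1\frac{dt}{(1+t|\xi|)^2}=\frac{C}{1+|\xi|}.
\]
By Plancherel's theorem, $\norm{\eta_s*\rho}_{L^2(U_G)}\le C(\norm{\rho}_{-1}+\norm{g}_{-1})$. Let $s\to0$ and sum over $G$. \qed

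\subsection{Proof of Lemma \ref{L:example}}
For $k\ge2$, let $D_k\subset\R^2$ be the open disc with center $b_k=(2^{-k},0)$ and radius $r_k=4^{-k}$. Join these discs by a cusp:
\[
\gO'=\Bigl(\{0<x_1<1,\ |x_2|<x_1^3\}\cup\bigcup_kD_k\Bigr)\times Q,\qquad Q=(0,1)^{n-2},
\]
omitting $Q$ if $n=2$. The functions $\rho_k=r_k^{-1}\mathbf 1_{D_k\times Q}$ have norm $\sqrt\pi$ and tend weakly to zero, so $\norm{\rho_k}_{-1}\to0$. We show that $dF(\rho_k)\to0$, which contradicts \eqref{E:stab} for a finite dimensional $K$. By \eqref{E:S}, it suffices that the upper left $2\times2$ block $\Sigma_k$ of $\rho_kI-2M_k$ tend to zero in $L^2(\gO')$.

Substitute $(x_1,x_2)=b_k+r_ky$ and multiply functions by $r_k$. This preserves $L^2$ norms and turns $\rho_k$ into $\mathbf 1_{D\times Q}$, where $D$ is the unit disc. It turns $\Sigma_k$ into the image of $\mathbf 1_{D\times Q}$ under the Fourier multiplier
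\[
I-\frac{2\xi\xi^T}{|\xi|^2+r_k^2(1+|\xi'|^2)},\qquad(\xi,\xi')\in\R^2\times\R^{n-2}.
\]
By dominated convergence, these images tend in $L^2(\R^n)$ to $\Sigma=(I-2\nabla^2P(y))\mathbf 1_Q$, where $P=\frac1{2\pi}\log|\cdot|*\mathbf 1_D$. In $D$ we have $P=(|y|^2-1)/4$, so $\Sigma=0$ on $D\times Q$.

The indicator functions of the rescaled sets $\gO'$ tend almost everywhere to $\mathbf 1_{D\times Q}$. Indeed, the other discs lie at distance at least $2^{k-2}$ from the origin, and on each bounded set the rescaled cusp has width at most $C2^{-k}$. By dominated convergence again, $\norm{\Sigma_k}\to\norm{\Sigma}_{L^2(D\times Q)}=0$. \qed

\section{Final remarks}\label{S:remarks}
\begin{enumerate}
\item The symbol of $dF$ is elliptic in the example of Lemma \ref{L:example}, so interior ellipticity alone does not give stability from data on $\gO'$. The proof of \cite[Theorem 3.2]{KS}, reused for Theorem 3.6 there, treats the error caused by restriction to $\gO'$ as compact because it is smooth inside $\gO'$. Such smoothness gives no bound up to $\partial\gO'$. The arguments above do not need this step.
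\item For $n=p=2$ we have $\Pi=I$, so Step 2 in the proof of Theorem \ref{T:large} is unnecessary. Step 3 is then a variable coefficient version of the formula for $\nabla\rho$ in \cite[Section 3]{KK}.
\item Like those of \cite{KS}, our statements concern the linearized problems. We do not claim that the kernels in Theorems \ref{T:large} and \ref{T:general} vanish.
\end{enumerate}

\end{document}
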